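\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wOm}{\widetilde\Omega}
\newcommand{\wM}{\widetilde M}
\newcommand{\uM}{\underline M}
\newcommand{\Fhat}{{}_2\widehat F_1}
\newcommand{\const}{\operatorname{const}}

\title[Correlation functions of z-measures]{Correlation functions of z-measures\\ via removal of the first row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodin and Olshanski expressed the correlation functions of the limit z-measures, for integral values of the Jack parameter $\theta$, through multivariate hypergeometric functions. We give a short proof of their formulas.

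Removing the first row of a Young diagram shifts the parameters $z,z'$ by $\theta$ and produces a factor between $0$ and $1$. Bounded convergence then gives the law of the largest particle, and a symmetry argument gives all the correlation functions. The method yields a formula for every $\theta>0$. Integrality is used only to recognize the answer as a hypergeometric function.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a short derivation of the correlation functions of the limit z-measures. The z-measures are distributions on partitions depending on three parameters $z,z',\theta$. They arose for $\theta=1$ in harmonic analysis on the infinite symmetric group \cite{KOV}, and Kerov \cite{Ke} defined them for all $\theta>0$. Their scaling limits are systems of particles resembling a log-gas with $\beta=2\theta$.

For $\theta=1$ the correlation functions are determinantal \cite{BO1}, and for $\theta=1/2,2$ the lattice model is Pfaffian \cite{St}. General $\theta$ was treated by Borodin and Olshanski \cite{BO3}, who obtained two main results. The first identifies averages of products of ``characteristic polynomials'' with hypergeometric functions (Theorems 2.3 and 2.5 there). The second, deduced from the first, computes the limit correlation functions for $\theta=1,2,\dots$ (Theorems 5.5 and 5.6 there). Both are proved below, as Theorems 4.2, 5.1 and 5.2. The first result is mainly a short series computation, which we take over from \cite{BO3}. The simplification concerns the second.

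The proof in \cite{BO3} starts from lattice correlation functions. These are found by deleting arbitrary rows of a diagram and lengthening the rows above them by multiples of $\theta$, which must therefore be an integer. One then shows that the lattice correlation functions converge. The averages involved have unbounded integrands, so their limit is found for large arguments only and is extended by analyticity. The proof also relies on a growth estimate for a hypergeometric function, whose derivation is deferred to another paper.

We delete only the \emph{first} row. No other row has to be moved, and the resulting factor is at most $1$. A single application of bounded convergence gives the joint law of the largest particle and the remaining ones, and we never return to the lattice. Iterating, we get a density for the $k$ largest particles. It is given by a symmetric expression, and this lets us drop the requirement that the $k$ particles be the largest. The outcome is a formula for the correlation functions valid for every $\theta>0$. The same symmetry supplies the integrability for which \cite{BO3} uses the growth estimate.

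The shape of the answer, an average of characteristic polynomials with shifted parameters, is due to \cite{BO3}. Formulas of this shape were later found for the Palm measures of the gamma kernel process by Bufetov and Olshanski \cite{BuO}, and for the correlation functions of $\mathrm{Sine}_\beta$ by Assiotis and Najnudel \cite{AN}. Deletion of the first row is used in \cite{DGGN} to obtain tail bounds for the Jack--Plancherel measure. The symmetrization in \S3 is a variant of the standard passage from Janossy densities to correlation functions \cite{DVJ}. None of these results is used in the proofs. Apart from textbook facts, we need only the theorem of \cite{Ke} and \cite{KOO} that defines the limit measures. We do not discuss the asymptotics at the origin announced in \cite[\S6]{BO3}.

In \S1 we recall the definitions. In \S2 we remove the first row and find the law of the largest particles. In \S3 we drop the ordering. In \S4 we evaluate averages of characteristic polynomials, and in \S5 we obtain the correlation functions.

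\section{Z-measures}

Fix $\theta>0$. Let $\lambda$ be a Young diagram with $|\lambda|$ boxes and transpose $\lambda'$. For a box $\square=(i,j)$ put $c_\theta(\square)=(j-1)-(i-1)\theta$, and set
\begin{gather*}
(z)_{\lambda,\theta}=\prod_{\square\in\lambda}(z+c_\theta(\square)),\\
H(\lambda,\theta)=\prod_{(i,j)\in\lambda}\bigl(\lambda_i-j+(\lambda'_j-i)\theta+1\bigr),\\
H'(\lambda,\theta)=\prod_{(i,j)\in\lambda}\bigl(\lambda_i-j+(\lambda'_j-i)\theta+\theta\bigr).
\end{gather*}
We write $(z)_n=z(z+1)\cdots(z+n-1)$ and $t=zz'/\theta$.

Call $(z,z')\in\C^2$ \emph{admissible} if $z+z'$ is real and $(z)_{\lambda,\theta}(z')_{\lambda,\theta}\ge0$ for all $\lambda$. Then $t\ge0$. For $t>0$, the z-measure on diagrams with $n$ boxes is
\[
M^{(n)}(\lambda)=\frac{n!\,(z)_{\lambda,\theta}(z')_{\lambda,\theta}}{(t)_n\,H(\lambda,\theta)H'(\lambda,\theta)}.
\]
This covers the principal and complementary series of \cite{BO3}, and all degenerate pairs with $t>0$. The condition $t>0$ is presupposed by the lifting used there, which we recall below. We allow $t=0$ because it can arise after a shift of the parameters.

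The pair $(z,z')$ is admissible throughout and is omitted from the notation. \emph{A superscript $[n]$ means that $(z,z')$ is replaced by $(z-n\theta,\,z'-n\theta)$.}

Give $X=\R_{\ge0}^\infty\times\R_{\ge0}^\infty\times\R_{\ge0}$ the product topology. Let $\wOm\subset X$ consist of the points $\omega=(\alpha;\beta;\delta)$ such that
\[
\alpha_1\ge\alpha_2\ge\cdots,\qquad \beta_1\ge\beta_2\ge\cdots,\qquad
\gamma:=\delta-\sum_i(\alpha_i+\beta_i)\ge0 .
\]
The Thoma simplex $\Omega$ is the subset where $\delta=1$. The positive $\alpha_i$ are called \emph{particles}. Symmetric functions are evaluated on $\Omega$ by setting $p_1=1$ and $p_m=\sum\alpha_i^m+(-\theta)^{m-1}\sum\beta_i^m$ for $m\ge2$. Let $P^{(\theta)}_\lambda$ be the monic Jack function; the parameter of \cite{Ma} is $1/\theta$.

\begin{theorem}[Kerov; Kerov--Okounkov--Olshanski]
Let $t>0$. Each $M^{(n)}$ is a probability measure, and there is a probability measure $\uM$ on $\Omega$ with the following properties.

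{\rm(i)} If $\lambda$ has law $M^{(n)}$, then, as $n\to\infty$, the pair of sequences $(\lambda_i/n;\lambda'_i/n)$ converges in distribution to the pair $(\alpha;\beta)$ with law $\uM$.

{\rm(ii)} For every $\lambda$,
\[
\int_\Omega P^{(\theta)}_\lambda(\omega)\,\uM(d\omega)=\frac{(z)_{\lambda,\theta}(z')_{\lambda,\theta}}{(t)_{|\lambda|}\,H'(\lambda,\theta)}.
\]
\end{theorem}

The measures $M^{(n)}$ form a coherent system by \cite{Ke} or \cite{BO2}. Every coherent system has such a boundary measure by \cite[Theorem B and \S8]{KOO}; see also \cite[\S9]{Ol1}. Statement (i) is usually given in Frobenius coordinates, which changes each fixed coordinate by $O(1/n)$.

The \emph{lifted} measure $\wM$ on $\wOm$ is the law of $s\omega$, where $\omega$ has law $\uM$ and $s$ is independent of $\omega$ with the gamma density $s^{t-1}e^{-s}/\Gamma(t)$. For $t=0$ we let $\wM$ be the point mass at $0$. The correlation measures $\rho_k$ on $\R_{>0}^k$ are defined by
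\[
\int f\,d\rho_k=\int_\Omega\ \sum_{i_1,\dots,i_k} f(\alpha_{i_1},\dots,\alpha_{i_k})\,\uM(d\omega),\qquad f\ge0,
\]
where the sum is over ordered $k$-tuples of distinct indices of particles. Replacing $\uM$ by $\wM$ defines $\widetilde\rho_k$.

The discrete counterpart of $\wM$ is the following measure on the set of all diagrams:
\[
M_\eps(\lambda)=\eps^t(1-\eps)^{|\lambda|}\,\frac{(z)_{\lambda,\theta}(z')_{\lambda,\theta}}{H(\lambda,\theta)H'(\lambda,\theta)},\qquad 0<\eps<1. \tag{1.1}
\]
Put $\langle\lambda\rangle_\eps=(\eps\lambda_1,\eps\lambda_2,\dots;\,\eps\lambda'_1,\eps\lambda'_2,\dots;\,\eps|\lambda|)\in X$.

\begin{lemma}
$M_\eps$ is a probability measure, and its image under $\lambda\mapsto\langle\lambda\rangle_\eps$ converges weakly to $\wM$ as $\eps\to0$.
\end{lemma}

\begin{proof}
For $t=0$ only the empty diagram is charged. For $t>0$, the measure $M_\eps$ is the mixture of the $M^{(n)}$ with the negative binomial weights $\eps^t(1-\eps)^n(t)_n/n!$. The Laplace transform of $\eps|\lambda|$ is
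\[
\eps^t\bigl(1-(1-\eps)e^{-\eps v}\bigr)^{-t}\longrightarrow(1+v)^{-t}.
\]
So $\eps|\lambda|$ converges to the gamma law, and $|\lambda|\to\infty$ in probability. Now condition on $|\lambda|$ and apply Theorem 1.1(i).
\end{proof}

The ``characteristic polynomial'' of $\omega\in\wOm$ is
\[
E(\omega;u)=e^{\gamma/u}\,\frac{\prod_i(1+\alpha_i/u)}{\prod_i(1-\theta\beta_i/u)^{1/\theta}}.
\]
It is real for $u<0$, and $E(s\omega;su)=E(\omega;u)$ for $s>0$.

For $y\in\R_{>0}^n$ put $|y|=y_1+\dots+y_n$. Let $y\cup\omega$ be obtained from $\omega$ by inserting $y_1,\dots,y_n$ among the $\alpha_i$ and adding $|y|$ to $\delta$. Then
\[
E(y\cup\omega;-x)=E(\omega;-x)\prod_{i=1}^n\frac{x-y_i}{x}. \tag{1.2}
\]

\section{Removing the first row}

For a diagram $\mu$ and an integer $N\ge\max(1,\mu_1)$, write $(N,\mu)$ for the diagram $(N,\mu_1,\mu_2,\dots)$. Set
\[
R(N,\mu)=\prod_{\square\in\mu}\Bigl(1+\frac{\theta}{N-c_\theta(\square)}\Bigr)^{-1}\Bigl(1+\frac{\theta}{N-c_\theta(\square)+\theta-1}\Bigr)^{-1}.
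\]
Since $N-c_\theta(\square)\ge1$, we have $0<R(N,\mu)\le1$. This bound is all that is needed to justify the limit transition below.

\begin{lemma}
With $M_\eps^{[1]}$ given by {\rm(1.1)} for the shifted parameters,
\[
M_\eps(N,\mu)=\eps^{z+z'-\theta}(1-\eps)^N\,\frac{(z)_N(z')_N}{N!\,(\theta)_N}\;R(N,\mu)\,M_\eps^{[1]}(\mu).
\]
\end{lemma}

\begin{proof}
We have $t-t^{[1]}=z+z'-\theta$ and
\[
(z)_{(N,\mu),\theta}=(z)_N\,(z-\theta)_{\mu,\theta}. \tag{2.1}
\]
The boxes below the first row contribute $H(\mu,\theta)H'(\mu,\theta)$ to the denominator of (1.1). The box $(1,j)$ contributes the two factors $N-j+h+\theta\mu'_j$, with $h=1$ and $h=\theta$. By telescoping,
\[
N-j+h+\theta\mu'_j=(N-j+h)\prod_{i=1}^{\mu'_j}\Bigl(1+\frac{\theta}{N-c_\theta(i,j)+h-1}\Bigr).
\]
Hence the whole first row contributes $N!\,(\theta)_N/R(N,\mu)$.
\end{proof}

\begin{lemma}
Let $\eps\to0$ along a sequence, and let $\mu$ and $N$ vary so that $\langle\mu\rangle_\eps\to\omega\in\wOm$ and $\eps N\to x>\alpha_1(\omega)$. Then $R(N,\mu)\to E(\omega;-x)^{2\theta}$.
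\end{lemma}

\begin{proof}
For small $\eps$, all the numbers $x-\eps c_\theta(\square)$, $\square\in\mu$, exceed $(x-\alpha_1)/2$. Therefore
\[
-\log R(N,\mu)=(2\theta+o(1))\,S,\qquad S=\sum_{\square\in\mu}\frac{\eps}{x-\eps c_\theta(\square)}.
\]
Fix $r\ge1$. The parts of $S$ coming from the first $r$ rows and from the first $r$ columns are Riemann sums, with at most $r^2$ terms in common. Any other box $(i,j)\in\mu$ has $i,j>r$ and $ij\le|\mu|$. So it has $\eps c_\theta(i,j)=O(1/r)$, and its term in $S$ is $\eps(1/x+O(1/r))$, uniformly in $\eps$. Thus every limit point of $S$ equals
\[
\sum_{i\le r}\Bigl(\int_0^{\alpha_i}\frac{dy}{x-y}+\int_0^{\beta_i}\frac{dy}{x+\theta y}\Bigr)+\frac1x\Bigl(\delta-\sum_{i\le r}(\alpha_i+\beta_i)\Bigr)+O(1/r).
\]
As $r\to\infty$, this tends to $-\log E(\omega;-x)$.
\end{proof}

To state the consequence, introduce the constants
\[
C_k=\prod_{j=0}^{k-1}\frac{\Gamma(\theta)}{\Gamma(z-j\theta)\Gamma(z'-j\theta)}
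\]
and the following measures on $\R_{>0}^k\times\wOm$:
\begin{gather*}
Q_k(dx\,d\omega)=W_k(x;\omega)\,dx\,\wM(d\omega),\\
W_k(x;\omega)=\prod_{j=1}^k x_j^{z+z'+\theta-1}e^{-x_j}\,|E(\omega;-x_j)|^{2\theta}\prod_{1\le i<j\le k}|x_i-x_j|^{2\theta}.
\end{gather*}
In particular, $C_0=1$ and $Q_0=\wM$. The function $W_k$ is symmetric in $x_1,\dots,x_k$, and (1.2) gives
\[
W_k(x;y\cup\omega)\,W_n^{[n]}(y;\omega)=W_{k+n}^{[n]}(x,y;\omega). \tag{2.2}
\]
Finally, let
\[
T_k=\{(x,\omega):\ x_1>\dots>x_k>\alpha_1(\omega)\}\subset\R_{>0}^k\times\wOm .
\]

\begin{proposition}
Let $k\ge1$. If $C_k=0$, then $\alpha_k=0$ almost surely with respect to $\wM$. Otherwise $C_k>0$, the pair $(z-k\theta,z'-k\theta)$ is admissible, and for every Borel function $F\ge0$,
\[
\int_{\alpha_k>0}F\,d\wM=C_k\int_{T_k}F(x\cup\omega)\,Q_k^{[k]}(dx\,d\omega). \tag{2.3}
\]
\end{proposition}

\begin{proof}
Let $k=1$. If $C_1=0$, then $z$ or $z'$ is a nonpositive integer. By (2.1), $\lambda_1$ is then bounded under $M_\eps$ uniformly in $\eps$, so $\alpha_1=0$ almost surely. If $C_1\ne0$, then $(z)_N(z')_N>0$ for all $N$, and (2.1) shows that $(z-\theta,z'-\theta)$ is admissible. Stirling's formula gives, with $N=\lceil x/\eps\rceil$,
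\[
w_\eps(x):=\eps^{z+z'-\theta-1}(1-\eps)^N\frac{(z)_N(z')_N}{N!\,(\theta)_N}\longrightarrow C_1x^{z+z'-\theta-1}e^{-x},
\]
uniformly on compact subsets of $\R_{>0}$. In particular, $C_1>0$.

It suffices to prove (2.3) for a bounded continuous $F$ on $X$ that vanishes unless $\alpha_1$ lies in a compact subset of $\R_{>0}$. Take a sequence $\eps\to0$. By Lemma 1.2 and Skorokhod's representation theorem, there are random diagrams $\mu=\mu(\eps)$ with laws $M_\eps^{[1]}$ such that $\langle\mu\rangle_\eps\to\omega$ almost surely, where $\omega$ has law $\wM^{[1]}$. Apply Lemma 2.1 and write the sum over $N$ as an integral:
\[
\sum_\lambda F(\langle\lambda\rangle_\eps)M_\eps(\lambda)
=\mathbb E\int_0^\infty \mathbf 1_{N\ge\mu_1}\,w_\eps(x)\,R(N,\mu)\,F(\langle(N,\mu)\rangle_\eps)\,dx .
\]
The left side tends to $\int F\,d\wM$ by Lemma 1.2. On the right, for small $\eps$, the variable $x$ is confined to a fixed compact subset of $\R_{>0}$, and the integrand is uniformly bounded because $R\le1$. For $x<\alpha_1(\omega)$ the integrand is eventually zero. For $x>\alpha_1(\omega)$ we have $\langle(N,\mu)\rangle_\eps\to x\cup\omega$, so by Lemma 2.2 the integrand tends to
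\[
C_1x^{z+z'-\theta-1}e^{-x}E(\omega;-x)^{2\theta}F(x\cup\omega)=C_1W_1^{[1]}(x;\omega)F(x\cup\omega).
\]
Bounded convergence proves the case $k=1$.

Now pass from $k$ to $k+1$. If $C_k=0$, then $C_{k+1}=0$ and $\alpha_{k+1}=0$ almost surely. Otherwise apply (2.3) to $F\mathbf 1_{\alpha_{k+1}>0}$. On $T_k$ we have $\alpha_{k+1}(x\cup\omega)=\alpha_1(\omega)$, so the case $k=1$ for the measure $\wM^{[k]}$ applies to the integral over $\omega$. It remains to use $C_kC_1^{[k]}=C_{k+1}$ and the instance
\[
W_k^{[k]}(x;y\cup\omega)\,W_1^{[k+1]}(y;\omega)=W_{k+1}^{[k+1]}(x,y;\omega)
\]
of (2.2).
\end{proof}

From now on, any expression with the prefactor $C_k=0$ is read as zero.

\section{Dropping the ordering}

For a Borel function $G\ge0$ on $\R_{>0}^k\times\wOm$, put
\[
G^\Sigma(\omega)=\sum_{i_1,\dots,i_k}G(\alpha_{i_1},\dots,\alpha_{i_k};\,\omega_{i_1\dots i_k}).
\]
The sum is over ordered $k$-tuples of distinct indices of particles. The point $\omega_{i_1\dots i_k}$ is obtained from $\omega$ by removing these particles and subtracting their sum from $\delta$.

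\begin{lemma}
For every such $G$,
\[
\int G\,dQ_k=\int_{T_k}G^\Sigma(x\cup\omega)\,Q_k(dx\,d\omega).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that, for some $s>0$, the function $G$ vanishes unless all $x_j>s$. Put $D_n=(s,\infty)^n\times\{\omega:\alpha_1\le s\}$. Every point of $\wOm$ has a finite number $n$ of particles exceeding $s$. Apply Proposition 2.3 separately for each value of $n$. Since $W_n^{[n]}$ is symmetric, we get
\[
\int F\,d\wM=\sum_{n\ge0}\frac{C_n}{n!}\int_{D_n}F(y\cup\omega)\,Q_n^{[n]}(dy\,d\omega).
\]
Let $K(x;\omega)\ge0$ vanish unless all $x_j>s$. Take $F=K(x;\cdot)W_k(x;\cdot)$, use (2.2), and integrate over $x$:
\[
\int K\,dQ_k=\sum_{n\ge0}\frac{C_n}{n!}\int_{D_{k+n}}K(x;y\cup\omega)\,Q_{k+n}^{[n]}(dx\,dy\,d\omega). \tag{3.1}
\]
This applies to $K_1=G$. It also applies to $K_2(x;\omega)=\mathbf 1_{T_k}G^\Sigma(x\cup\omega)$, because $G^\Sigma$ vanishes unless $\alpha_k>s$. We show that the two series (3.1) agree term by term.

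Write $v=(x,y)$ and $L=(k+n)!/n!$, and consider
\[
A=\int_{D_{k+n}}G^\Sigma(v\cup\omega)\,Q_{k+n}^{[n]}(dv\,d\omega).
\]
Both the measure and the integrand are symmetric in $v_1,\dots,v_{k+n}$. On $D_{k+n}$, the particles of $v\cup\omega$ exceeding $s$ are exactly the $v_i$. So the integrand is a sum of $L$ copies of $G(x;y\cup\omega)$ with the $v_i$ permuted. Hence $A$ is $L$ times the $n$th integral in (3.1) for $K_1$.

On the other hand, $(x,y\cup\omega)\in T_k$ means that $x_1>\dots>x_k$ are the $k$ largest of the $v_i$. Up to a null set, $D_{k+n}$ is tiled by $L$ permuted copies of this region. Hence $A$ is also $L$ times the $n$th integral for $K_2$.
\end{proof}

\begin{theorem}
For every $\theta>0$, every $k\ge1$ and every Borel function $G\ge0$,
\[
\int G^\Sigma\,d\wM=C_k\int G\,dQ_k^{[k]}.
\]
\end{theorem}

\begin{proof}
The function $G^\Sigma$ vanishes unless $\alpha_k>0$. Apply Proposition 2.3 to $F=G^\Sigma$, and then Lemma 3.1 with the parameters $(z-k\theta,z'-k\theta)$.
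\end{proof}

Taking $G$ independent of $\omega$ already gives $\widetilde\rho_k$ as an average of characteristic polynomials. It remains to express such averages as special functions.

\section{Averages of $E(\,\cdot\,;u_1)\cdots E(\,\cdot\,;u_l)$}

Theorem 3.2 implies that the averages we need are finite at almost every point. The next proposition, which replaces the growth estimate of \cite{BO3}, shows that all such averages are finite at every point.

\begin{proposition}
Let $I\subset\R_{>0}$ be a compact interval of positive length. Then $\|E\|_I:=\max_{x\in I}|E(\omega;-x)|$ has finite moments of all orders with respect to $\wM$.
\end{proposition}

\begin{proof}
Let $s=\min I$. All constants below are positive and independent of $\omega$. We first claim that, for all $k,L\ge1$,
\[
\int_{I^k\times\wOm}(1+\delta)^L\,dQ_k<\infty. \tag{4.1}
\]
Indeed, $G=\mathbf 1_{I^k}(x)(1+\delta)^L$ satisfies $G^\Sigma\le s^{-k}(1+\delta)^{k+L}\mathbf 1_{\alpha_k\ge s}$, and on $T_k$ we have $|E(\omega;-x_j)|\le1$. By Lemma 3.1, the integral (4.1) is at most
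\[
s^{-k}\int_{[s,\infty)^k\times\wOm}(1+|x|+\delta)^{k+L}\prod_j x_j^{z+z'+\theta-1}e^{-x_j}\prod_{i<j}|x_i-x_j|^{2\theta}\,dx\,\wM(d\omega).
\]
This is finite because $\delta$ has moments of all orders.

Next we show that $|E|$ is comparable to its maximum on an interval that is not too short. Write $E(\omega;-x)=p(x)g(x)$, where $p(x)=\prod_{\alpha_i>s/2}(x-\alpha_i)$ has degree $m\le2\delta/s$. On $I$ we have $g>0$ and
\[
|g'/g|\le \frac ms+\frac1{s^2}\Bigl(\gamma+2\sum\alpha_i+\sum\beta_i\Bigr)\le\frac{4\delta}{s^2}.
\]
Choose an interval $J_0\subset I$ of length $|I|/(1+\delta)$ containing a point where $\|E\|_I$ is attained. On $J_0$ the function $g$ varies by at most a constant factor. Markov's inequality for polynomials \cite[\S5.1]{BE} states that
\[
\max_{J_0}|p'|\le 2m^2|J_0|^{-1}\max_{J_0}|p| .
\]
So $|p|\ge\frac12\max_{J_0}|p|$ on some interval $J\subset J_0$ of length $|J_0|/(4m^2+2)$. Thus $|J|\ge\const\cdot(1+\delta)^{-3}$, and $|E(\omega;-x)|\ge\const\cdot\|E\|_I$ on $J$.

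Integrating $W_k$ over $J^k$ only, we obtain
\[
\int_{I^k}W_k(x;\omega)\,dx\ge\const\cdot\|E\|_I^{2\theta k}\,(1+\delta)^{-3(k+k(k-1)\theta)}.
\]
By (4.1), $\|E\|_I^{2\theta k}$ is integrable for every $k$.
\end{proof}

We use the hypergeometric functions of \cite[\S2]{BO3}. For $\nu>0$, $c>0$ and $x=(x_1,\dots,x_l)$, set
\[
\Fhat^{(\nu)}(a,b;c;x)=\sum_{\lambda:\ \lambda'_1\le l}\frac{(a)_{\lambda,\nu}(b)_{\lambda,\nu}}{(c)_{|\lambda|}\,H(\lambda,\nu)}\,P^{(\nu)}_\lambda(x).
\]
The series is summed by degrees near $x=0$ and continued analytically along rays. For the parameters that we need, the existence of the continuation is part of Theorem 4.2. For $x_1,\dots,x_l<0$, set
\[
{}_2F_0^{(\nu)}(a,b;x)=\int_0^\infty\frac{s^{c-1}e^{-s}}{\Gamma(c)}\,\Fhat^{(\nu)}(a,b;c;sx)\,ds. \tag{4.2}
\]
If $ab=0$, both functions equal $1$.

All values of $c$ for which (4.2) converges absolutely give the same result. Indeed, if $c<c'$, then $\Fhat^{(\nu)}(a,b;c';x)$ is the mean of $\Fhat^{(\nu)}(a,b;c;rx)$, where $r$ has the beta law with parameters $(c,c'-c)$. This holds termwise near $0$, and hence along rays. The product of $r$ and an independent gamma variable with parameter $c'$ is a gamma variable with parameter $c$, which proves the claim.

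\begin{theorem}
Let $\theta>0$ and $t>0$, and put $\theta/u=(\theta/u_1,\dots,\theta/u_l)$. For $u_1,\dots,u_l\in\C\setminus[0,\theta]$,
\[
\int_\Omega\prod_{i=1}^lE(\omega;u_i)\,\uM(d\omega)=\Fhat^{(1/\theta)}\Bigl(-\frac z\theta,-\frac{z'}\theta;\,t;\,\frac\theta u\Bigr). \tag{4.3}
\]
For $u_1,\dots,u_l<0$,
\[
\int_{\wOm}\prod_{i=1}^lE(\omega;u_i)\,\wM(d\omega)={}_2F_0^{(1/\theta)}\Bigl(-\frac z\theta,-\frac{z'}\theta;\,\frac\theta u\Bigr). \tag{4.4}
\]
The integral in {\rm(4.4)} converges absolutely, and so does {\rm(4.2)} for these parameters and $c=t$. Formula {\rm(4.4)} also holds for $t=0$.
\end{theorem}

\begin{proof}
For (4.3) we follow \cite{BO3}. Put $y_i=1/u_i$. The function $E(\omega;1/y)$ is holomorphic in $y\in\C\setminus[1/\theta,\infty)$ and is bounded on compact sets, uniformly in $\omega\in\Omega$. So the left side of (4.3) is holomorphic in $(y_1,\dots,y_l)$ on a star-shaped domain, and its Taylor expansion at $0$ can be computed under the integral sign.

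Near $y=0$ we have $\log E(\omega;1/y)=\sum_{m\ge1}(-1)^{m-1}p_m(\omega)y^m/m$. The dual Cauchy identity \cite[VI, (5.4) and \S10]{Ma} therefore reads
\[
\prod_{i=1}^lE(\omega;1/y_i)=\sum_{\lambda:\ \lambda'_1\le l}P^{(\theta)}_{\lambda'}(\omega)\,P_\lambda^{(1/\theta)}(y_1,\dots,y_l).
\]
Integrate using Theorem 1.1(ii), and substitute
\[
(z)_{\lambda',\theta}=(-\theta)^{|\lambda|}(-z/\theta)_{\lambda,1/\theta},\qquad H'(\lambda',\theta)=\theta^{|\lambda|}H(\lambda,1/\theta).
\]
The result is the series on the right of (4.3). This proves (4.3) together with the analytic continuation.

The integrand in (4.4) is integrable by Proposition 4.1. Since $E(s\omega;u)=E(\omega;u/s)$, Fubini's theorem and (4.3) turn its integral into (4.2) with $c=t$. For $t=0$ both sides of (4.4) equal $1$.
\end{proof}

\section{Limit correlation functions}

Let $t>0$ and $k\ge1$. Put
\[
a=\frac{k\theta-z}{\theta},\qquad b=\frac{k\theta-z'}{\theta},\qquad c=ab\,\theta=t^{[k]},
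\]
\[
V_k(x)=(x_1\cdots x_k)^{z+z'+\theta-1-2k\theta}\prod_{1\le i<j\le k}|x_i-x_j|^{2\theta}.
\]
If $C_k\ne0$, then $c\ge0$ by Proposition 2.3. For integral $\theta$, let $\{y_j\}^{2\theta}$ denote the list $y_1,\dots,y_k$ with each entry repeated $2\theta$ times.

\begin{theorem}
For every $\theta>0$, the measure $\widetilde\rho_k$ has the continuous density
\[
\widetilde\rho_k(x)=C_k\,V_k(x)\,e^{-|x|}\int_{\wOm}\prod_{j=1}^k|E(\omega;-x_j)|^{2\theta}\,\wM^{[k]}(d\omega). \tag{5.1}
\]
For $\theta=1,2,\dots$ and all $x_1,\dots,x_k>0$, this equals
\[
C_k\,V_k(x)\,e^{-|x|}\;{}_2F_0^{(1/\theta)}\bigl(a,b;\{-\theta/x_j\}^{2\theta}\bigr).
\]
\end{theorem}

\begin{proof}
Formula (5.1) is Theorem 3.2 with $G(x;\omega)=f(x)$. Continuity follows from Proposition 4.1 by dominated convergence. If $\theta$ is an integer, then $2\theta$ is even and the absolute values can be dropped. Now apply (4.4) to $\wM^{[k]}$ with $l=2\theta k$.
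\end{proof}

As usual, $y_+^{c-1}/\Gamma(c)$ denotes $y^{c-1}\mathbf 1_{y>0}/\Gamma(c)$ for $c>0$, and the Dirac measure at $y=0$ for $c=0$.

\begin{theorem}
For every $\theta>0$,
\[
\rho_k(x)=\Gamma(t)\,C_k\,V_k(x)\,\frac{(1-|x|)_+^{c-1}}{\Gamma(c)}\;\Phi\Bigl(\frac{x}{1-|x|}\Bigr), \tag{5.2}
\]
where $\Phi\equiv1$ if $c=0$, and otherwise
\[
\Phi(y)=\int_\Omega\prod_{j=1}^k|E(\omega;-y_j)|^{2\theta}\,\uM^{[k]}(d\omega).
\]
For $\theta=1,2,\dots$, the last factor in {\rm(5.2)} equals
\[
\Fhat^{(1/\theta)}\Bigl(a,b;c;\bigl\{-\theta(1-|x|)/x_j\bigr\}^{2\theta}\Bigr).
\]
\end{theorem}

\begin{proof}
Apply Theorem 3.2 to $G(x;\omega)=f\bigl(x/(|x|+\delta(\omega))\bigr)$. Under $\wM$ the point $\omega/\delta$ has law $\uM$, so the left side is $\int f\,d\rho_k$. By the definition of $\wM^{[k]}$ and the homogeneity of $E$, the right side is
\[
C_k\int f\Bigl(\frac{x}{|x|+r}\Bigr)\,V_k(x)\,e^{-|x|-r}\,\frac{r_+^{c-1}}{\Gamma(c)}\,\Phi(x/r)\,dx\,dr .
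\]
Substitute $x=sy$ and $r=s(1-|y|)$, so that $dx\,dr=s^k\,dy\,ds$. The function $V_k$ is homogeneous of degree $k(z+z')-k^2\theta-k=t-c-k$. The kernel $r_+^{c-1}/\Gamma(c)$ is homogeneous of degree $c-1$, also when $c=0$. So the integral over $s$ is $\int_0^\infty s^{t-1}e^{-s}ds=\Gamma(t)$, and (5.2) follows. The last assertion is (4.3) for $\uM^{[k]}$; it is trivial when $c=0$, since then $ab=0$.
\end{proof}

\begin{remark}
Proposition 2.3 also gives the joint density of $\alpha_1,\dots,\alpha_k$ on the event $\alpha_k>0$. For $\wM$ it is the right side of (5.1), taken for $x_1>\dots>x_k$, with the integration restricted to $\alpha_1(\omega)<x_k$. For $\uM$ and $c>0$, the substitution just used gives (5.2) with the integral defining $\Phi(y)$ restricted to $\alpha_1(\omega)<y_k$. Olshanski \cite{Ol2} observed that such densities were known for the Poisson--Dirichlet distributions but not for the three-parameter z-measures.
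\end{remark}

\begin{thebibliography}{DGGN}

\bibitem[AN]{AN} T.~Assiotis and J.~Najnudel, \emph{Moments of C$\beta$E field partition function, $\mathrm{Sine}_\beta$ correlations and stochastic zeta}, arXiv:2602.08739.

\bibitem[BO1]{BO1} A.~Borodin and G.~Olshanski, \emph{Distributions on partitions, point processes, and the hypergeometric kernel}, Comm. Math. Phys. \textbf{211} (2000), 335--358.

\bibitem[BO2]{BO2} A.~Borodin and G.~Olshanski, \emph{Harmonic functions on multiplicative graphs and interpolation polynomials}, Electron. J. Combin. \textbf{7} (2000), R28.

\bibitem[BO3]{BO3} A.~Borodin and G.~Olshanski, \emph{Z-measures on partitions and their scaling limits}, European J. Combin. \textbf{26} (2005), 795--834. Our references are to the version of October 2002, arXiv:math-ph/0210048.

\bibitem[BE]{BE} P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and polynomial inequalities}, Springer, 1995.

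\bibitem[BuO]{BuO} A.~I.~Bufetov and G.~Olshanski, \emph{A hierarchy of Palm measures for determinantal point processes with gamma kernels}, arXiv:1904.13371.

\bibitem[DVJ]{DVJ} D.~J.~Daley and D.~Vere-Jones, \emph{An introduction to the theory of point processes}, Springer, 1988.

\bibitem[DGGN]{DGGN} E.~Dimitrov, X.~Gao, A.~Gu and R.~Niedernhofer, \emph{Asymptotics of Jack measures with homogeneous specializations}, arXiv:2509.09814.

\bibitem[Ke]{Ke} S.~V.~Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. \textbf{34} (2000), 41--51.

\bibitem[KOO]{KOO} S.~Kerov, A.~Okounkov and G.~Olshanski, \emph{The boundary of the Young graph with Jack edge multiplicities}, Internat. Math. Res. Notices (1998), no.~4, 173--199; arXiv:q-alg/9703037.

\bibitem[KOV]{KOV} S.~Kerov, G.~Olshanski and A.~Vershik, \emph{Harmonic analysis on the infinite symmetric group. A deformation of the regular representation}, C. R. Acad. Sci. Paris S\'er. I \textbf{316} (1993), 773--778.

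\bibitem[Ma]{Ma} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Ol1]{Ol1} G.~Olshanski, \emph{Anisotropic Young diagrams and infinite-dimensional diffusion processes with the Jack parameter}, arXiv:0902.3395.

\bibitem[Ol2]{Ol2} G.~Olshanski, \emph{The topological support of the z-measures on the Thoma simplex}, arXiv:1809.07125.

\bibitem[St]{St} E.~Strahov, \emph{The z-measures on partitions, Pfaffian point processes, and the matrix hypergeometric kernel}, arXiv:0905.1994.

\end{thebibliography}

\end{document}
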